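\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SIPp}{\mathrm{SIP}^+}
\newcommand{\SIP}{\mathrm{SIP}^\star}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Predictive Sets and Biased Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G25; Secondary 37A05, 37A35}
\keywords{predictive sets, zero entropy processes, SIP sets, return-time sets}

\begin{document}

\begin{abstract}
Chandgotia and Weiss proved that a set of times which determines $X_0$ in every finite-valued stationary process of zero entropy must meet every SIP set. Their proof uses the singularity of Riesz products and the entropy theory of Gaussian processes. We give a short proof which uses only products of independent biased bits and the subadditivity of entropy. The same products answer one of their questions in the negative.
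\end{abstract}

\maketitle

\section{Introduction}

In a finite-valued stationary process $(X_n)_{n\in\Z}$ of zero entropy, the value $X_0$ can be read off from the values at positive times, and equally from those at negative times. Chandgotia and Weiss \cite{CW} asked which of these values are really needed, and introduced the following notion.

\begin{definition}
Call $P\subset\N$ \emph{predictive} if $H(X_0\mid X_p;\ p\in P)=0$ whenever $(X_n)_{n\in\Z}$ is finite-valued, stationary and of zero entropy.
\end{definition}

They placed the predictive sets between two familiar families.

\smallskip
\noindent\textbf{The sufficient condition: }The difference set of a set of positive upper density is predictive, and hence so is every return-time set \cite[Theorem 1 and Corollary 1]{CW}.

\smallskip
\noindent\textbf{The necessary condition: }A predictive set meets every SIP set, that is, it contains a finite signed sum of terms of any given infinite sequence of natural numbers. In particular its gaps are bounded \cite[Theorem 2 and Corollary 4]{CW}.

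\smallskip
The first statement is a direct application of the chain rule. The second lies deeper, and it is the theorem for which we give a new proof. For each SIP set $S$ one has to produce a zero entropy process in which $X_0$ is not determined by the values at times in $\N\setminus S$. The only earlier proof known to us is the one in \cite{CW}. It takes the Gaussian process whose spectral measure is a Riesz product with frequencies in $S$, and then passes to finite-valued factors. It rests on two substantial results: the Riesz product is singular \cite[Chapter V]{Z}, and a Gaussian process with singular spectral measure has zero entropy \cite{dlR}.

We replace both by one observation. \emph{A bit which equals $1$ with probability $p$ can be written as the product of two independent bits, each equal to $1$ with probability $\sqrt p$.} Start with fair bits and split them in this way again and again, placing the two factors very far apart each time. A splitting cannot be detected in a short window, so there is a limit process. The underlying bits become almost constant, so its entropy is zero. Finally, two coordinates share an underlying bit only when their distance is a signed sum of the separations used. Measures on the circle, Gaussian processes and infinite state spaces play no part.

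The example has a known ancestry. We keep from \cite{CW} the plan of making $X_0$ independent of the times outside $S$, and the initial passage to rapidly growing generators. Our process is a factor of the Poisson suspension of a rank one transformation of Hajian--Kakutani type \cite{HK}. Such suspensions were shown to have zero entropy by Janvresse, Meyerovitch, Roy and de la Rue \cite[Section 10]{JMRR}, and their mixing properties are treated by Roy \cite{Roy}. Up to exchanging $0$ and $1$, products of independent bits are also basic examples of the Poisson representable processes of Forsstr\"om, Gantert and Steif \cite{FGS}. None of these results is used below. What we add is the application to prediction, and a description of the process from which the required properties can be read off at once.

Section \ref{sec:notation} fixes notation. The new proof is in Section \ref{sec:sip}, where we also check that the example is weakly mixing. In Section \ref{sec:return} we recall the proof of the sufficient condition, so that both conditions are proved here, and we answer Question 1 of \cite{CW}. Statements of \cite{CW} are numbered as in the arXiv version.

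\section{Notation}\label{sec:notation}

We write $\N=\{1,2,\ldots\}$, and all intervals are intervals of integers. Processes are stationary, finite-valued and indexed by $\Z$. For $F\subset\Z$ we let $X_F$ stand for the family $(X_n)_{n\in F}$. The entropy of the process $X_\Z$ is
$$h(X_\Z)=\lim_{n\to\infty}\frac1nH(X_{[1,n]}).$$
It is unchanged when time is reversed, so it does not matter whether one predicts from $P$ or from $-P$.

A \emph{$p$-bit} is a random variable equal to $1$ with probability $p$ and to $0$ otherwise. Its entropy is
$$\varphi(p)=-p\log p-(1-p)\log(1-p),$$
which tends to $0$ as $p\to1$. By subadditivity, any function of $m$ $p$-bits has entropy at most $m\varphi(p)$.

An \emph{SIP set} is a set of the form
$$\SIPp(s_1,s_2,\ldots)=\Big\{\sum_{i=1}^m\epsilon_is_i~:~m\in\N,\ \epsilon_i\in\{-1,0,1\}\Big\}\cap\N,$$
where $s_1,s_2,\ldots$ is any infinite sequence in $\N$. A subset of $\N$ is $\SIP$ if it meets every SIP set.

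\section{Predictive sets meet every SIP set}\label{sec:sip}

\begin{theorem}[Chandgotia and Weiss]\label{thm:main}
Every predictive set is $\SIP$.
\end{theorem}

We first recall how \cite{CW} deduces the statement about gaps.

\begin{corollary}
The gaps of a predictive set are bounded.
\end{corollary}

\begin{proof}
Suppose that $\N\setminus P$ contains arbitrarily long intervals. Having chosen $s_1,\ldots,s_{k-1}$ with sum $t$, choose $s_k$ with $[s_k-t,s_k+t]\subset\N\setminus P$. A signed sum whose last non-zero term is $\pm s_k$ has its absolute value in this interval. So $P$ misses $\SIPp(s_1,s_2,\ldots)$ and is not predictive.
\end{proof}

We obtain the theorem from a stronger statement, which gives complete independence.

\begin{proposition}\label{prop:process}
For every SIP set $S$ there is a $\{0,1\}$-valued process $X_\Z$ of zero entropy in which $X_0$ is a $\frac12$-bit independent of $X_{\N\setminus S}$.
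\end{proposition}

\begin{proof}
Cut the sequence generating $S$ into consecutive finite blocks, with sums $r_1,r_2,\ldots$, taking each block so long that
$$r_{k+1}>3\sigma_k,\qquad\text{where }\sigma_k=r_1+\cdots+r_k\text{ and }\sigma_0=0.$$
Put $E_0=\{0\}$ and $E_{k+1}=E_k\cup(E_k+r_{k+1})$. Then $E_k\subset[0,\sigma_k]$, so the union is disjoint and $|E_k|=2^k$. The elements of $E_k-E_k$ are signed sums of $r_1,\ldots,r_k$, so the positive ones lie in $S$.

Let $p_0=\frac12$ and $p_{k+1}=\sqrt{p_k}$. For each $k$ take independent $p_k$-bits $\xi^{(k)}_j$, $j\in\Z$, and define a process by
$$X^{(k)}_n=\prod_{e\in E_k}\xi^{(k)}_{n+e}.$$
These processes have three properties.
\begin{enumerate}[(i)]
\item \emph{$X^{(k)}_0$ is a $\frac12$-bit independent of $X^{(k)}_{\N\setminus S}$.} Indeed $(p_k)^{2^k}=\frac12$. Moreover $X^{(k)}_0$ uses only the bits indexed by $E_k$, while for $n\in\N\setminus S$ the set $n+E_k$ is disjoint from $E_k$.

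\smallskip
\item \emph{$H\big(X^{(k)}_{[0,\sigma_k]}\big)\le(2\sigma_k+1)\varphi(p_k)$.} Indeed this block is a function of the bits $\xi^{(k)}_j$ with $0\le j\le2\sigma_k$.

\smallskip
\item \emph{$X^{(k+1)}_{[0,\sigma_k]}$ and $X^{(k)}_{[0,\sigma_k]}$ have the same distribution.} Indeed
$$X^{(k+1)}_n=\prod_{e\in E_k}\zeta_{n+e},\qquad\text{where }\zeta_j=\xi^{(k+1)}_j\,\xi^{(k+1)}_{j+r_{k+1}}.$$
For $0\le j\le2\sigma_k$ the pairs $\{j,j+r_{k+1}\}$ are disjoint from one another. So these $\zeta_j$ are independent $p_k$-bits, just like the bits used in (ii).
\end{enumerate}

By (iii) and stationarity, for each finite $F\subset\Z$ the distribution of $X^{(k)}_F$ is the same for all $k$ with $\sigma_k\ge\operatorname{diam}F$. These eventual distributions are consistent and translation invariant, so by Kolmogorov's extension theorem they define a process $X_\Z$. Independence can be tested on finitely many coordinates at a time, so $X_\Z$ inherits (i). Finally, by (ii) and because $p_k\to1$,
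\[
h(X_\Z)=\lim_{k\to\infty}\frac{H(X_{[0,\sigma_k]})}{\sigma_k+1}\le\lim_{k\to\infty}2\varphi(p_k)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $P\subset\N$ misses an SIP set $S$, then the zero entropy process of Proposition \ref{prop:process} has $H(X_0\mid X_P)=\log2$. So $P$ is not predictive.
\end{proof}

The proof of the theorem is now complete. The example in \cite[Proposition 4]{CW} has two further features which the theorem does not need: it is Gaussian, and it is weakly mixing. Ours is two-valued rather than Gaussian, but it too is weakly mixing.

\begin{proposition}\label{prop:wm}
The process constructed in the proof of Proposition \ref{prop:process} is weakly mixing.
\end{proposition}

\begin{proof}
Consider a signed sum of the $r_j$ whose last non-zero term is $\pm r_j$. Its absolute value is at most $\sigma_k$ if $j\le k$, and is at least $r_j-\sigma_{j-1}>2\sigma_k$ if $j>k$. Hence no set $E_l-E_l$ meets $(\sigma_k,2\sigma_k]$.

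Put $n_k=\lfloor3\sigma_k/2\rfloor$ and let $F\subset\Z$ be finite. For large $k$ we have $n_k+F-F\subset(\sigma_k,2\sigma_k]$, so $F+E_l$ and $n_k+F+E_l$ are disjoint for every $l$. Thus $X^{(l)}_F$ and $X^{(l)}_{n_k+F}$ are independent for every $l$, and therefore so are $X_F$ and $X_{n_k+F}$.

Let $T$ be the shift on $\{0,1\}^\Z$, equipped with the distribution of $X_\Z$. We have shown that $\langle f\circ T^{n_k},f\rangle\to0$ for every $f$ of mean zero which depends on finitely many coordinates. By density this holds for every $f\in L^2$ of mean zero. If such an $f$ is an eigenfunction, then $|\langle f\circ T^{n_k},f\rangle|=\|f\|_2^2$, so $f=0$. Hence the only eigenfunctions are the constants, which is weak mixing.
\end{proof}

\begin{remark}
The identity
$$2^{-k}\Big|\sum_{e\in E_k}\exp(2\pi iex)\Big|^2=\prod_{j=1}^k(1+\cos2\pi r_jx)$$
shows where the Riesz product of \cite{CW} has gone. The work done there by its singularity is done here by the fact that $\varphi(p_k)\to0$.
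\end{remark}

\begin{remark}
The proof of Proposition \ref{prop:process} also gives the version of Theorem \ref{thm:main} for $\Z^d$ stated in \cite[Section 9]{CW}. Given non-zero generators in $\Z^d$, pass to a subsequence and change signs so that one fixed coordinate is always positive. Choose the block sums with $\|r_{k+1}\|_\infty>3\sigma_k$, where now $\sigma_k=\sum_{j\le k}\|r_j\|_\infty$. The window $[0,\sigma_k]^d$ uses only bits indexed by $[-\sigma_k,2\sigma_k]^d$, and this box is disjoint from its translate by $r_{k+1}$. So (iii) holds as before, and the entropy of the limit is at most $3^d\varphi(p_k)\to0$.
\end{remark}

\section{Return-time sets and an entropy bound}\label{sec:return}

Let $(Y,\mu,T)$ be a probability preserving transformation and let $\mu(U)>0$. The associated \emph{return-time set} is
$$N(U,U)=\{n\in\N~:~\mu(U\cap T^{-n}U)>0\}.$$
The proof of the next theorem is the chain rule argument of \cite{CW}. Our only change is in part (ii), where an integration replaces the symbolic model and the pointwise ergodic theorem.

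\begin{theorem}[Chandgotia and Weiss]\label{thm:return}
The following sets $P$ are predictive:
\begin{enumerate}[(i)]
\item $P=(Q-Q)\cap\N$, where $Q\subset\N$ has positive upper density;
\item $P=N(U,U)$.
\end{enumerate}
In both cases there is $c>0$ such that
\begin{equation}\label{eq:bound}
H(X_0\mid X_P)\le c\,h(X_\Z)\qquad\text{for all processes }X_\Z.
\end{equation}
\end{theorem}

\begin{proof}
If $F\subset[1,n]$ has all its positive differences in $P$, then
$$|F|\,H(X_0\mid X_P)\le\sum_{i\in F}H(X_i\mid X_{F\cap(i,n]})=H(X_F)\le H(X_{[1,n]}).$$
For (i) take $F=Q\cap[1,n]$, divide by $n$ and take the upper limit. For (ii) take $F=\{i\in[1,n]:T^iy\in U\}$. For almost every $y$ its positive differences lie in $P$, because $T^{-i}U\cap T^{-j}U$ is null when $j>i$ and $j-i\notin P$. The integral of $|F|$ over $y$ is $n\mu(U)$, so \eqref{eq:bound} follows with $c=1/\mu(U)$.
\end{proof}

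Question 1 of \cite{CW} asks whether every predictive set satisfies \eqref{eq:bound} for some $c$. A single product of biased bits shows that the answer is no.

\begin{proposition}\label{prop:nobound}
Let $P$ be the set of natural numbers having a digit $2$ in base $3$. Then $P$ is predictive, but \eqref{eq:bound} fails for every $c$.
\end{proposition}

\begin{proof}
That $P$ is predictive is a case of \cite[Theorem 6(iv)]{CW}, whose argument we recall. Let $X_\Z$ have zero entropy. Given $r\in\N$, choose $k$ with $r\le3^{k-1}$. Each element of $-r+3^k\N$ is positive and has residue in $[2\cdot3^{k-1},3^k)$ modulo $3^k$, so it lies in $P$. The set $3^k\N$ is predictive by Theorem \ref{thm:return}, so $X_P$ determines $X_{-r}$. Thus $X_P$ determines $X_{-\N}$, and with it $X_0$.

Now let $E=\{(3^j-1)/2:0\le j<m\}$. Its positive differences $3^i+\cdots+3^{j-1}$ lie outside $P$. Take independent $2^{-1/m}$-bits $\xi_j$ and put $W_n=\prod_{e\in E}\xi_{n+e}$. As in step (i) of the proof of Proposition \ref{prop:process}, $W_0$ is a $\frac12$-bit independent of $W_P$, so $H(W_0\mid W_P)=\log2$. On the other hand $W_{[1,n]}$ is a function of $n+\max E$ of the bits, so $h(W_\Z)\le\varphi(2^{-1/m})$. This tends to $0$ as $m\to\infty$.
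\end{proof}

The second half of this proof works for any $m$-element set $E$ whose differences avoid $P$. So a set satisfying \eqref{eq:bound} is $\Delta_m^\star$ for some $m$, meaning that it meets the difference set of every set of $m$ integers. We do not know whether the converse holds.

\begin{question}
Does every $\Delta_m^\star$-set satisfy \eqref{eq:bound} for some $c$?
\end{question}

\end{document}
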